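\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\tn}{\mathbf{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Perfect elastic cloaking by isotropic layers]{Perfect invisibility cloaking of elastic waves via isotropic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{invisibility cloaking, linear elasticity, layered media, finite energy solutions}

\begin{abstract}
We construct perfect invisibility cloaks within classical linear elasticity, in two and three dimensions. The cloak is an arbitrarily thin shell of concentric layers which accumulate only at the cloaking interface. Every layer is homogeneous and isotropic, with positive Lam\'e parameters and positive scalar density. For all boundary data on a sphere whose radius is a fixed multiple of that of the cloak, and for any cloaked object, there is a finite energy solution, and outside the shell it is exactly the background solution. One set of frequency independent materials achieves this at every frequency of any prescribed countable set. We identify the hidden boundary condition on the interface, and we show that finitely many of the layers give near-cloaks, uniformly in the object. The construction also yields perfect isotropic cloaks for the Helmholtz equation.
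\end{abstract}
\maketitle

\section{Introduction}

To cloak a region is to surround it with a medium so that, whatever the region contains, waves observed from outside behave as in the undisturbed background. The standard construction is due to Greenleaf, Lassas and Uhlmann \cite{GLU} in electrostatics and to Pendry {\it et al.} \cite{PSS} in electromagnetism; see also Leonhardt \cite{Leo}. It blows a point up into a ball and carries the material parameters along. The resulting medium is anisotropic, and it is singular at its inner boundary, the cloaking interface. One can justify it through regular near-cloaks, as in \cite{KOVW}, or through finite energy solutions of the singular equation, as in \cite{GKLU}. Liu and Zhou \cite{LZ} followed the second route for general second order systems in the plane, and found a hidden boundary condition on the interface.

For the system of linear elasticity this method meets a basic obstruction. Milton, Briane and Willis \cite{MBW} showed that a change of variables does not preserve the equations of elastodynamics. The transformed medium either couples stress to velocity and has anisotropic inertia, or has a nonsymmetric stress \cite{BGM,NS}. The push-forward used in \cite{LZ} and the near-cloaks of \cite{HL} are of the second kind. Yavari and Golgoon \cite{YG} proved that transformation cloaking, in their formulation, is impossible in classical elasticity. Within the classical theory, the results known to us are approximate. They include symmetrized transformation media \cite{CDGH}, the realization of prescribed responses by high contrast limits and spring networks \cite{CS,MS,GMO}, and coatings designed to cancel finitely many scattering coefficients \cite{AAHWY}. Even for scalar equations, the cloaks built from positive isotropic materials in \cite{GKLU2,AKLL,GL} are approximate. It has thus remained open, to our knowledge, whether a classical elastic medium, isotropic or not, can be an exact cloak.

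In this paper we show that it can, and that isotropic materials suffice (Theorem~\ref{thm:main}). Our cloak consists of concentric homogeneous isotropic layers of positive thickness. Like the transformation cloak, it is singular only at the cloaking interface, and its perfection is proved in the finite energy framework of \cite{GKLU,LZ}. It works in two and three dimensions, for every homogeneous isotropic background, and simultaneously at all frequencies in any given countable set, for instance all positive rationals. No material depends on the frequency. The cloak is not a transformation medium, so the obstructions above do not apply to it. Nor does it contradict uniqueness results for smooth nonsingular media, such as the one announced in \cite{OAI} for static isotropic elasticity.

The idea is to continue each partial wave of the background into the shell, and to choose the layers so that this particular continuation dies out. It then becomes the only solution of finite energy, and it never reaches the object. Stage $j$ of the cloak treats all partial waves of degree at most $2^j$ at once. The main difficulty is that a wave of degree $n$ is amplified by the earlier stages, which were not designed for it. We keep this amplification below $e^{Cn}$, and this is what gives finite energy for arbitrary data.

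Several ingredients have known sources. Forcing more and more solutions to decay on successive intervals is the method of Naboko \cite{Nab} and Simon \cite{Sim} for embedded eigenvalues. The limits of thin soft and stiff layers are classical \cite{BM}. Lemma~\ref{lem:jacobi} is a quantitative form of the inverse spectral problem for Jacobi matrices \cite{Akh}. The sources of the waves must stay at a certain distance from our cloak, a feature shared with anomalous localized resonance \cite{MN}.

Section~2 states the main theorem and describes the cloak in terms of its stages. Section~3 analyzes its finite energy solutions, and Section~4 builds the stages. Section~5 treats cloaks with finitely many layers and the Helmholtz equation.

\section{Elastic media and layered invisibility cloaking}

Let $d\in\{2,3\}$. We write $\B_r$ and $\Sp_r$ for the ball and the sphere of radius $r$ about the origin, $\hat x=x/|x|$, and $\nabla^su$ for the symmetric gradient. Fields are real until Section~5; complex fields are treated through their real and imaginary parts.

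An \emph{elastic medium} consists of a scalar density $\rho(x)$ and a symmetric linear map $\mathsf C(x)$ on the space of symmetric matrices. It is \emph{regular} if $\mathsf C$ and $\rho$ are measurable and bounded above and below by positive constants. It is \emph{isotropic}, with Lam\'e parameters $(\lambda,\mu)$, if $\mathsf C\epsilon=\lambda(\operatorname{tr}\epsilon)I+2\mu\epsilon$. At frequency $\omega>0$ the displacement satisfies
\begin{equation}\label{eq:lame}
-\dv(\mathsf C\nabla^su)-\omega^2\rho u=f .
\end{equation}
The associated bilinear form and energy are
\begin{align*}
\Q(u,\phi)&=\int\big(\mathsf C\nabla^su:\nabla^s\phi-\omega^2\rho\,u\cdot\phi\big)\,dx,\\
\E(u)&=\int\big(\mathsf C\nabla^su:\nabla^su+\omega^2\rho|u|^2\big)\,dx,
\end{align*}
and the traction on a sphere is $\tn(u)=(\mathsf C\nabla^su)\hat x$.

The \emph{background} is a regular, homogeneous and isotropic medium $(\mathsf C_b,\rho_b)$. We call $R$ \emph{nonresonant} at $\omega$ if the Dirichlet problem for the background in $\B_R$ is uniquely solvable. For fixed $\omega$ this excludes a discrete set of radii. Then $u_h$ denotes the solution with $f=0$ and boundary value $h\in H^{1/2}(\Sp_R)^d$, and $\Lambda_b^\omega h=\tn(u_h)|_{\Sp_R}$ is the Dirichlet-to-Neumann map.

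A \emph{layered medium} is given by radii $r_0>r_1>\cdots$ with limit $a>0$. It is the background for $|x|>r_0$. In each layer $r_{l+1}<|x|<r_l$ it is homogeneous and isotropic, with positive Lam\'e parameters and density. Place any regular medium, the \emph{object}, in $\B_a$, and let $R>r_0$. Following \cite{GKLU,LZ}, let $\Hs$ be the completion, in the norm $\E^{1/2}$, of the smooth fields on $\overline\B_R$ that have finite energy. A \emph{finite energy solution} with source $f\in H^{-1}(\B_a)^d$ is a field $u\in\Hs$ such that
\begin{equation}\label{eq:weak}
\Q(u,\phi)=\langle f,\phi\rangle\quad\text{for all }\phi\in\Hs\text{ with }\phi|_{\Sp_R}=0 .
\end{equation}
Lemma~\ref{lem:split} will show that the right side is well defined for our cloak.

\begin{defn}
A layered medium is an \emph{invisibility cloaking device} for $\B_a$ in $\B_R$ at frequency $\omega$ if the following holds for every object and every $h\in H^{1/2}(\Sp_R)^d$. There is a finite energy solution with $f=0$ and boundary value $h$. Moreover, every finite energy solution with boundary value $h$, with any source in $\B_a$, has traction $\Lambda_b^\omega h$ on $\Sp_R$.
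\end{defn}

\begin{thm}\label{thm:main}
There is an absolute constant $R_*$ with the following property. Let $d\in\{2,3\}$, and let a background, a finite or countable set $\Sigma\subset(0,\infty)$, and numbers $r_0>0$ and $0<\varepsilon<1/4$ be given. Then there is a layered medium with outer radius $r_0$ and inner radius $a>(1-\varepsilon)r_0$ which is an invisibility cloaking device for $\B_a$ in $\B_R$ at every $\omega\in\Sigma$, for every $R\ge R_*r_0$ that is nonresonant at $\omega$. Every finite energy solution with boundary value $h$ equals $u_h$ in $r_0<|x|<R$.
\end{thm}

In particular, pressure and shear plane waves from all directions pass the cloak with no scattered field at all.

We now describe the cloak. Enumerate $\Sigma$ as $\omega_1,\omega_2,\dots$, without repetition. Fix $\lambda\in[1,2]$ such that
\begin{equation}\label{eq:generic}
\lambda+2\ne\omega_i^2/\omega_j^2\qquad\text{for all }i,j .
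\end{equation}
Every layer will have Lam\'e parameters $(s\lambda,s)$ for some $s>0$. From now on $C$ denotes an absolute constant, which may change from line to line.

Let $Y$ run through a real orthonormal basis of spherical harmonics. If $Y$ has degree $n$, put $L=\sqrt{n(n+d-2)}$. Every vector field is an orthogonal sum of \emph{partial waves} of three kinds:
\begin{itemize}
\item spheroidal: $U(r)Y\hat x+V(r)L^{-1}\nabla_{\Sp_1}Y$, with $n\ge1$;
\item radial: $U(r)Y\hat x$, with $n=0$;
\item torsional: $W(r)L^{-1}\hat x\times\nabla_{\Sp_1}Y$ with $n\ge1$ if $d=3$, and $W(r)Y\hat x^\perp$ with $n=0$ if $d=2$.
\end{itemize}
A \emph{channel} is a kind together with a degree. In a layered medium, $\Q$ and $\E$ split over the partial waves, and each summand depends only on the channel. Let $q=(U,V,W)$, and let $p=(U^*,V^*,W^*)$ be the corresponding amplitudes of $-r^{d-1}\tn(u)$. Coordinates that do not occur in a channel are always deleted. The \emph{state} $y=(q,p)$ of a solution is continuous across interfaces.

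Put $\tau=-\log r$, $e_L=(d-1)U-LV$, and let a prime denote $d/d\tau$. The elastic energy of a partial wave in a layer is the $\tau$-integral of
\begin{multline*}
sr^{d-2}\Big[\lambda(e_L-U')^2+2U'^2+\tfrac{2}{d-1}e_L^2+(V'+V-LU)^2\\
+(W'+W)^2+(d-2)(L^2-2)(V^2+W^2)\Big].
\end{multline*}
This follows from the strain components in polar coordinates; for $d=3$ see \cite[Ch.~8]{DT}. Set $\kappa=\frac2{d-1}+\frac{2\lambda}{\lambda+2}$ and $\Theta=\diag(\frac1{\lambda+2},1,1)$. Define a matrix $\mathsf B$ and a symmetric matrix $\mathsf S$ by
\begin{gather}
\mathsf Bq=\big(-\tfrac{\lambda}{\lambda+2}e_L,\ V-LU,\ W\big),\notag\\
q\cdot\mathsf Sq=\kappa e_L^2+(d-2)(L^2-2)(V^2+W^2).\label{eq:S}
\end{gather}
The bracket above equals $(q'+\mathsf Bq)\cdot\Theta^{-1}(q'+\mathsf Bq)+q\cdot\mathsf Sq$. Hence \eqref{eq:lame} with $f=0$ becomes
\begin{equation}\label{eq:ode}
q'=-\mathsf Bq+\frac{\Theta p}{sr^{d-2}},\qquad
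p'=\mathsf B^Tp+\big(sr^{d-2}\mathsf S-\omega^2\rho r^d\big)q,
\end{equation}
and the energy of a solution is
\begin{equation}\label{eq:energy}
\int\Big(\frac{p\cdot\Theta p}{sr^{d-2}}+sr^{d-2}q\cdot\mathsf Sq+\omega^2\rho r^d|q|^2\Big)d\tau .
\end{equation}
For a finite stack of layers we write $\mathsf Ty$ for the state at its inner boundary, and $\E(y)$ for the energy inside it, when the state at its outer boundary is $y$. The symplectic form $[y,\tilde y]=p\cdot\tilde q-q\cdot\tilde p$ of two solutions is constant.

In each channel, let $\Ls^0$ be the space of states at $r_0$ of those background solutions that are smooth at the origin. The form vanishes on $\Ls^0$ by Green's identity. The usual Bessel function solutions show that $\Ls^0$ has dimension two in a spheroidal channel and one otherwise. Thus $\Ls^0$ is Lagrangian.

We use two types of layers, which we call \emph{letters}. A layer with outer radius $r_*$ and $\tau$-thickness $\delta\le1$ is
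\begin{itemize}
\item an \emph{oscillator} with parameters $c,m>0$ if $s=\delta/(cr_*^{d-2})$ and $\rho=m/(\delta r_*^d)$;
\item a \emph{membrane} with parameter $\gamma>0$ if $s=\gamma/(\delta r_*^{d-2})$ and $\rho=r_*^{-d}$.
\end{itemize}
The oscillator with $c=m=1$ is the \emph{unit oscillator}.

\begin{lem}\label{lem:thin}
Fix a letter and a frequency.

{\rm(a)} In each channel, as $\delta\to0$, the matrix $\mathsf T$ and the form $\E$ converge to those of the following system on $0\le t\le1$:
\begin{equation}\label{eq:limit}
\begin{array}{lll}
\text{oscillator:}&\dot q=c\Theta p,\ \ \dot p=-m\omega^2q,&\E=\int_0^1(c\,p\cdot\Theta p+m\omega^2|q|^2)\,dt;\\[2pt]
\text{membrane:}&\dot q=0,\ \ \dot p=\gamma\mathsf Sq,&\E=\gamma\,q\cdot\mathsf Sq .
\end{array}
\end{equation}

{\rm(b)} For all $\delta\le1$ and all channels,
$|\mathsf Ty|^2+\E(y)\le C'(1+n)^6e^{C\delta n}|y|^2$, where $C'$ depends only on the parameters of the letter and on $\omega$.
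\end{lem}

\begin{proof}
Rescale $\tau$ to $t\in[0,1]$ and put $\theta=r/r_*=e^{-\delta t}$. For the two letters, \eqref{eq:ode} reads
\begin{align*}
\dot q&=-\delta\mathsf Bq+c\,\theta^{2-d}\Theta p,&\dot p&=\delta\mathsf B^Tp+(\delta^2c^{-1}\theta^{d-2}\mathsf S-m\omega^2\theta^d)q,\\
\dot q&=-\delta\mathsf Bq+\delta^2\gamma^{-1}\theta^{2-d}\Theta p,&\dot p&=\delta\mathsf B^Tp+(\gamma\theta^{d-2}\mathsf S-\delta\omega^2\theta^d)q .
\end{align*}
Together with \eqref{eq:energy}, this gives (a). For (b), put $\epsilon=\delta(1+L)$, and note that $|\mathsf B|\le C(1+L)$ and $|\mathsf S|\le C(1+L)^2$. Use the norm $|q|+\vartheta|p|$, where $\vartheta=c/(1+\epsilon)$ for an oscillator and $\vartheta=(1+\epsilon)/(\gamma(1+L)^2)$ for a membrane. In both cases its logarithmic growth rate is at most $C\epsilon+C'$. Hence $|y(t)|\le C'(1+L)^2e^{C\epsilon}|y(0)|$. The rescaled energy density is at most $C'(1+L)^2|y(t)|^2$.
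\end{proof}

The following proposition provides one stage of the cloak. It is proved in Section~4.

\begin{prop}\label{prop:stage}
There are absolute constants $\Gamma,\Gamma'\ge1$ and numbers $\Xi_1\le\Xi_2\le\cdots$ with the following property. Let $N\ge\Xi_k$ be an integer. For each $i\le k$ and each channel of degree at most $N$, let a Lagrangian subspace $\Ls$ be given. Then there is a stack of at most $CN^3$ letters, with prescribed outer radius and arbitrarily small thickness, whose outermost layer is a unit oscillator, such that the following hold at each of $\omega_1,\dots,\omega_k$.
\begin{enumerate}
\item[(i)] If $n\le N$ and $y\in\Ls$, then $\E(y)\le e^{\Gamma N}|y|^2$ and $|\mathsf Ty|^2\le e^{-4\Gamma N}|y|^2$.
\item[(ii)] For all $n$ and $y$, we have $|\mathsf Ty|^2+\E(y)\le(2+n/N)^{\Gamma'N}e^{n/N}|y|^2$.
\item[(iii)] If $n\le N$, then $\E(y)\ge\frac18\min(1,\omega^2)|y|^2$ for all $y$.
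\end{enumerate}
\end{prop}

Put $N_j=2^j$, and let $j_1\ge1$ satisfy $N_{j_1}\ge\Xi_1$. For $j\ge j_1$, let $k(j)$ be the largest $k\le\min(j,\#\Sigma)$ with $\Xi_k\le N_j$. Start at the radius $\varrho_{j_1}=r_0$. Suppose that the medium has been defined for $|x|>\varrho_j$. In each channel and at each frequency, it carries $\Ls^0$ to a Lagrangian subspace at $\varrho_j$. Apply Proposition~\ref{prop:stage} to these subspaces, with $N=N_j$, $k=k(j)$ and $\tau$-thickness less than $\varepsilon2^{-j}$. The resulting stack is \emph{stage $j$}, and its inner radius is $\varrho_{j+1}$. This defines a layered medium with $a=\lim\varrho_j>(1-\varepsilon)r_0$, which is our cloak.

\section{Finite energy solutions for the singular Lam\'e system}

Fix $\omega=\omega_i\in\Sigma$ and a nonresonant $R\ge R_*r_0$, where $R_*$ is defined in \eqref{eq:Rstar} below. Let $j_*$ be the first $j$ with $k(j)\ge i$. Constants $C_\omega$ may depend on $\omega$, $R$, the background and the cloak, but not on the channel, the stage or the object.

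Let $\mathbf A=\{a<|x|<R\}$. Let $\Hs^+$ be the space of fields on $\mathbf A$ that are of class $H^1$ away from $\Sp_a$ and have finite energy. By Korn's inequality on the shells $\varrho_j<|x|<R$, it is a Hilbert space.

\begin{thm}\label{thm:decouple}
{\rm(a)} For each $h\in H^{1/2}(\Sp_R)^d$ there is exactly one $v_h\in\Hs^+$ which solves \eqref{eq:lame} with $f=0$ in the sense of distributions in $\mathbf A$ and equals $h$ on $\Sp_R$. It coincides with $u_h$ for $|x|>r_0$, and $\E(v_h)\le C_\omega\|h\|_{H^{1/2}}^2$.

{\rm(b)} A field $u$ is a finite energy solution with boundary value $h$ and source $f$ if and only if $u|_{\mathbf A}=v_h$ and $u|_{\B_a}$ is an $H^1$ solution of \eqref{eq:lame} in the object which satisfies the hidden boundary condition
\[
u|_{\Sp_a^-}=0 .
\]
\end{thm}

Part (a) imposes no condition on $\Sp_a$. So the exterior field is the same for any other notion of solution that gives finite energy to the cloak.

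\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:decouple}, the field $v_h$ extended by zero to $\B_a$ is a finite energy solution with $f=0$. Every finite energy solution with boundary value $h$ equals $u_h$ for $|x|>r_0$, so its traction on $\Sp_R$ is $\Lambda_b^\omega h$.
\end{proof}

The proof of Theorem~\ref{thm:decouple} rests on three lemmata.

\begin{lem}\label{lem:growth}
There is an absolute constant $\Gamma_0$ with the following property. Let a partial wave of degree $n$ solve \eqref{eq:ode} in the cloak, with state $y\in\Ls^0$ at $r_0$ and state $y_j$ at $\varrho_j$. Then its energy in $a<|x|<r_0$ is at most $C_\omega e^{\Gamma_0n}|y|^2$, and
\begin{equation}\label{eq:tail}
|y_{j+1}|^2\le C_\omega e^{\Gamma_0n-4N_j}|y|^2\qquad(j\ge j_*).
\end{equation}
\end{lem}

\begin{proof}
The stages before $j_*$ consist of finitely many layers, of total $\tau$-thickness less than one. By Lemma~\ref{lem:thin}(b), both $|y_{j_*}|^2$ and the energy in these stages are at most $C_\omega e^{Cn}|y|^2$.

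Let $j_0$ be the first $j\ge j_*$ with $N_j\ge n$. For $j_*\le j<j_0$ we use (ii) of Proposition~\ref{prop:stage}. The product of the factors is at most
\[
\exp\sum_{2^j<n}\Big(\Gamma'2^j\log(2+n2^{-j})+n2^{-j}\Big)\le e^{Cn}.
\]
So the energy before stage $j_0$, and $|y_j|^2$ for $j_*\le j\le j_0$, are at most $C_\omega e^{Cn}|y|^2$. This gives \eqref{eq:tail} for $j<j_0$, because then $N_j<n$.

For $j\ge j_0$, the state $y_j$ lies in the subspace for which stage $j$ was designed, so (i) applies. Hence $|y_{j+1}|^2\le e^{-4\Gamma N_j}|y_{j_0}|^2$, which gives \eqref{eq:tail}. The energy in stage $j+1$ is then at most $e^{-2\Gamma N_j}|y_{j_0}|^2$, and this is summable. The energy in stage $j_0$ is at most $e^{\Gamma N_{j_0}}|y_{j_0}|^2$, where $N_{j_0}\le2n+N_{j_*}$.
\end{proof}

We set
\begin{equation}\label{eq:Rstar}
R_*=4e^{\Gamma_0}.
\end{equation}

\begin{lem}\label{lem:decay}
The states $y$ at $r_0$ of the partial waves of $u_h$ satisfy
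\[
\sum(1+n)e^{\Gamma_0n}|y|^2\le C_\omega\|h\|^2_{H^{1/2}} .
\]
\end{lem}

\begin{proof}
The field $u_h$ is the sum of a pressure wave and a shear wave. Their Cartesian components, and the derivatives of these, solve scalar Helmholtz equations in $\B_R$. By interior estimates they are bounded on $\overline\B_{R/2}$ by $C_\omega\|h\|_{H^{1/2}}$. For such a solution, with wave number $k_0$, the spherical component of degree $l$ is a multiple of
\[
r^{1-d/2}J_{l+d/2-1}(k_0r)=c_lr^l\big(1+O(1/l)\big)\qquad(r\le R,\ l\to\infty).
\]
Its $L^2$ norm on $\Sp_{r_0}$ is therefore at most $C_\omega(2r_0/R)^l\|h\|_{H^{1/2}}$. The states of degree $n$ involve only components of $u_h$ and $\nabla u_h$ with $|l-n|\le2$. So the sum of $|y|^2$ over the partial waves of degree $n$ is at most $C_\omega(2r_0/R)^{2n}\|h\|^2_{H^{1/2}}$. By \eqref{eq:Rstar}, $e^{\Gamma_0}(2r_0/R)^2\le1/4$.
\end{proof}

\begin{lem}\label{lem:split}
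Fields that vanish near $\Sp_a$ are dense in $\Hs^+$, also under the constraint $u|_{\Sp_R}=0$. Moreover, $\Hs=H_0^1(\B_a)^d\oplus\Hs^+$.
\end{lem}

\begin{proof}
Let $\delta_j$ be the $\tau$-thickness of the unit oscillator which begins stage $j$. Let $\chi_j$ be the continuous radial function which is $1$ outside this layer, $0$ on the ball that it encloses, and linear in $\tau$ in between. In this layer, $s|\nabla\chi_j|^2\le C/(\delta_j\varrho_j^d)=C\rho$. So for $u\in\Hs^+$, the energy of $u-\chi_ju$ is at most $C_\omega$ times the energy of $u$ in $a<|x|<\varrho_j$, which tends to zero. This proves the first claim.

The medium is regular near the support of $\chi_ju$, so $\chi_ju$ is a limit of smooth fields that vanish near $\overline\B_a$. Thus $\Hs^+\subset\Hs$. Also $H^1_0(\B_a)^d\subset\Hs$, since on $\B_a$ the energy norm is equivalent to the $H^1$ norm by Korn's inequality.

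Conversely, each of these unit oscillators has mass bounded below, and they accumulate at $\Sp_a$. So a smooth field of finite energy vanishes on $\Sp_a$, and belongs to $H_0^1(\B_a)^d\oplus\Hs^+$. This space is complete, and hence contains $\Hs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
Continue each partial wave of $u_h$ from $r_0$ into the cloak by \eqref{eq:ode}. Each continuation is a distributional solution in $\mathbf A$, because its state is continuous. Different partial waves are orthogonal for $\E$. By Lemmata~\ref{lem:growth} and~\ref{lem:decay}, their sum converges in $\Hs^+$ to a solution $v_h$ with the stated properties.

For uniqueness, let $v\in\Hs^+$ be a solution with $v|_{\Sp_R}=0$. Each of its partial waves solves \eqref{eq:ode} and has finite energy. By (iii) of Proposition~\ref{prop:stage}, its states $y_j$ tend to zero. Let $\tilde y_j$ be the states of a solution in the same channel which starts in $\Ls^0$. These tend to zero by \eqref{eq:tail}. The form $[y_j,\tilde y_j]$ does not depend on $j$, so it vanishes. As $\Ls^0$ is Lagrangian, the state of our partial wave at $r_0$ lies in $\Ls^0$. For $|x|>r_0$ this wave is thus a background solution which extends smoothly to $\B_R$ and vanishes on $\Sp_R$. It is zero there by nonresonance, and it is zero in the cloak by \eqref{eq:ode}. This proves (a).

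By Lemma~\ref{lem:split}, equation \eqref{eq:weak} splits into two equations. One is the weak Dirichlet problem in $H_0^1(\B_a)^d$. The other is $\Q(u,\phi)=0$ for $\phi\in\Hs^+$ with $\phi|_{\Sp_R}=0$. By the density statement of that lemma, the latter holds if and only if $u$ is a distributional solution in $\mathbf A$. Now (b) follows from (a).
\end{proof}

\section{Construction of the stages}

We prove Proposition~\ref{prop:stage} by first working with the limit systems \eqref{eq:limit}. A \emph{word} is a finite sequence of letters. In each channel and at each frequency, solving these systems one after another gives a fundamental matrix $\mathsf Y(t)$, the \emph{evolution} of the word. Its final value is the \emph{matrix} of the word. The energy of a word is the sum of the energies of its letters.

At a given frequency, an oscillator acts by one element of $SL_2(\R)$ on $(U,U^*)$, and by a second one on both $(V,V^*)$ and $(W,W^*)$. These do not depend on the degree. So at the frequencies $\omega_1,\dots,\omega_k$ it defines an element of $G_k=(SL_2(\R)\times SL_2(\R))^k$. Let $\|g\|$ denote the largest norm of a component of $g\in G_k$.

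\begin{lem}\label{lem:const}
There is a number $\Xi_k$ such that every $g\in G_k$ is the matrix of a word of at most $\Xi_k(1+\log\|g\|)$ oscillators, with parameters at most $\Xi_k$ and evolution bounded by $\Xi_k\|g\|$.
\end{lem}

\begin{proof}
The matrix of an oscillator is $\exp(cX_+-mX_-)$. In the component belonging to $\omega_i$ and to $\theta\in\{\frac1{\lambda+2},1\}$,
\[
X_+=\theta\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X_-=\omega_i^2\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The operator $\operatorname{ad}[X_+,X_-]$ multiplies this component of $X_\pm$ by $\pm2\theta\omega_i^2$. The $2k$ numbers $\theta\omega_i^2$ are distinct by \eqref{eq:generic}. By Vandermonde's determinant, $X_+$ and $X_-$ generate the Lie algebra of $G_k$.

We use the accessibility theorem of control theory \cite{JS,Kre}. It says that if a family generates the Lie algebra, then it has members $X_1,\dots,X_l$ such that the products $\exp(t_lX_l)\cdots\exp(t_1X_1)$ cover a nonempty open set $O$ as $(t_1,\dots,t_l)$ ranges over some compact subset of $(0,\infty)^l$. Thus the semigroup $\mathcal S$ generated by the oscillators contains such a set $O$.

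Each $cX_+-mX_-$ is elliptic in every component, so it generates a relatively compact subgroup. The closure of $\mathcal S$ therefore contains the inverses of the generators. It is a subgroup with nonempty interior, and hence equals the connected group $G_k$. For each $g$, the open set $gO^{-1}$ meets $\mathcal S$, so the open sets $g'O$ with $g'\in\mathcal S$ cover $G_k$. Passing to a finite subcover gives the assertion, with uniform bounds, for $g$ in any compact set.

A general $g$ has the form $o_1\Delta^lo_2$, where the components of $o_1,o_2$ are rotations, those of $\Delta$ are positive diagonal, $\|\Delta\|\le e$, and $l\le1+\log\|g\|$. All partial products have norm at most $\|g\|$. Apply the compact case to each factor.
\end{proof}

We enlarge the $\Xi_k$ so that they increase with $k$, exceed $2$, and bound $\omega_i^2$ and the evolution of the unit oscillator for $i\le k$. From now on $N\ge\Xi_k$ is fixed, only $\omega_1,\dots,\omega_k$ are considered, and
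\[
\ell=L/N .
\]
Call a word \emph{tame} if it has at most $CN^3$ letters, its parameters are at most $CN$, and in every channel, of any degree,
\[
|\mathsf Y(t)|\le e^{CN}(1+\ell)^{CN}.
\]
The energy of a tame word is then at most $e^{CN}(1+\ell)^{CN}|y|^2$. A concatenation of boundedly many tame words is tame. In the lemmata below, the constants in each conclusion depend only on those in the hypothesis. Each lemma is iterated only a bounded number of times, so all these constants remain absolute.

We need two special words. Take a membrane with $\gamma=1/(4N^2)$. By \eqref{eq:S},
\begin{multline*}
q\cdot\mathsf Sq=\big[\kappa(d-1)^2U^2-2(d-2)(V^2+W^2)\big]\\
-2\kappa(d-1)LUV+(\kappa+d-2)L^2V^2+(d-2)L^2W^2 .
\end{multline*}
The shear produced by the bracket is an element of $G_k$, so we can cancel it by Lemma~\ref{lem:const}. Conjugating by $\diag(t,1/t)$ on $(U,U^*)$, with $t\ne0$, changes the coefficient of $UV$ to any nonzero value. For $\sigma\ne0$ we obtain a word $K_\sigma$ which fixes $q$ and acts by
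\begin{equation}\label{eq:K}
\begin{gathered}
U^*\mapsto U^*+\sigma\ell V,\qquad V^*\mapsto V^*+\sigma\ell U+\kappa'\ell^2V,\\
W^*\mapsto W^*+\tfrac14\ell^2W,
\end{gathered}
\end{equation}
where $\kappa'=(\kappa+d-2)/4$. The last formula also holds for $d=2$, where the only torsional channel has $\ell=0$. Conjugating by a quarter turn of $(U,U^*)$ gives a word $K'_\sigma$ which acts by
\[
U\mapsto U-\sigma\ell V,\qquad V^*\mapsto V^*+\sigma\ell U^*+\kappa'\ell^2V,\qquad W^*\mapsto W^*+\tfrac14\ell^2W .
\]
Apply $K_\sigma,K_1',K_{-\sigma},K_{-1}'$ in this order. The pair $(U,U^*)$ returns to its initial value, and the total increment of $V^*$ is
\begin{multline*}
\sigma\ell U+\ell(U^*+\sigma\ell V)-\sigma\ell(U-\ell V)-\ell U^*+4\kappa'\ell^2V\\
=(2\sigma+4\kappa')\ell^2V .
\end{multline*}
Choose $\sigma$ with $2\sigma+4\kappa'=-1$, and call the resulting word $Z$. With
\[
E(\xi)=\begin{pmatrix}1&0\\-\xi&1\end{pmatrix},
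\]
the word $Z$ acts as the identity on $(U,U^*)$, as $E(\ell^2)$ on $(V,V^*)$, and as $E(-\ell^2)$ on $(W,W^*)$. The opposite signs will let us treat spheroidal and torsional channels independently. The words $K_1$ and $Z$ have at most $CN^2$ letters, parameters at most $CN$, and evolution at most $N^C(1+\ell)^C$.

A \emph{chain} of length $M$ is a product
\[
\Phi(\xi)=g_ME(\xi)g_{M-1}\cdots g_1E(\xi)g_0,\qquad g_l\in SL_2(\R).
\]
It is \emph{tame} if $M\le CN$, $|g_l|\le e^{CN}$, and all partial products, formed from the right, are at most $e^{CN}(1+|\xi|)^{CN}$ for real $\xi$. Suppose that one tame chain is given for each $\omega_i$, $i\le k$, all of the same length. Replace each $E(\xi)$ by $Z$, and realize each $k$-tuple of matrices $g_l$ by Lemma~\ref{lem:const}, acting trivially on $(U,U^*)$. This gives a word which, at each frequency, acts by the corresponding chain as
\begin{equation}\label{eq:action}
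I\ \text{ on }(U,U^*),\qquad\Phi(\ell^2)\ \text{ on }(V,V^*),\qquad\Phi(-\ell^2)\ \text{ on }(W,W^*).
\end{equation}
This word is tame. Indeed, its evolution at any time is a partial product of the chain, multiplied by the evolution of a single one of these subwords.

Call a number or vector \emph{moderate} if its modulus lies in $[e^{-CN},e^{CN}]$. Call points $\xi_1<\dots<\xi_M$ \emph{separated} if $M\le CN$, $|\xi_i|\le C$, and
\[
\xi_i-\xi_j\ge\Big(\frac{i-j}{CN}\Big)^2\qquad(i>j).
\]
The points $\pm n(n+d-2)/N^2$, $0\le n\le N$, are separated. The property persists if we pass to a subset, insert the midpoints, or append at most $CN$ points with spacing $1/N$ at either end. Since $l!/(CN)^l\ge e^{-CN}$ for all $l$, each product $\prod_{j\ne i}|\xi_i-\xi_j|$ is moderate. By Lagrange's formula, a polynomial of degree less than $M$ whose values at these points are at most $e^{CN}$ has coefficients at most $e^{CN}$.

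\begin{lem}\label{lem:jacobi}
Let $\eta_1<\dots<\eta_M$ be separated, and let $w_1,\dots,w_M$ be positive and moderate. Define polynomials $P,Q$ by
\[
Q(\xi)=\prod_j(\xi-\eta_j),\qquad\frac{P(\xi)}{Q(\xi)}=\sum_j\frac{w_j}{\xi-\eta_j}.
\]
Then there is a tame chain of length $M$ with $\Phi(\xi)(P(\xi),Q(\xi))^T=(0,1)^T$ for all $\xi$.
\end{lem}

\begin{proof}
Let $w=\sum w_j$ and $\nu=w^{-1}\sum w_j\delta_{\eta_j}$. Let $\pi_0=1,\pi_1,\dots,\pi_{M-1}$ be the orthonormal polynomials of $\nu$, and let $\pi_{-1}=0$. They satisfy
\[
\alpha_{l+1}\pi_{l+1}=(\xi-\beta_l)\pi_l-\alpha_l\pi_{l-1},\qquad0<\alpha_l\le C,\quad|\beta_l|\le C .
\]
Use the same formula with $\alpha_M=1$ to define $\pi_M$. It is orthogonal to all polynomials of lower degree, so $\pi_M=Q/(\alpha_1\cdots\alpha_{M-1})$. Put
\[
\tilde\pi_l(\xi)=\int\frac{\pi_l(\xi)-\pi_l(\eta)}{\xi-\eta}\,d\nu(\eta).
\]
Then $\tilde\pi_0=0$ and $\tilde\pi_1=1/\alpha_1$, the same recurrence holds for $l\ge1$, and $\tilde\pi_M/\pi_M=P/(wQ)$. Let $\Phi_0=I$ and
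\[
\Phi_{l+1}=\frac1{\alpha_{l+1}}\begin{pmatrix}-\beta_l&-1\\\alpha_{l+1}^2&0\end{pmatrix}E(\xi)\,\Phi_l .
\]
These are chains, and by induction
\[
\Phi_l=\begin{pmatrix}\pi_l&-\tilde\pi_l\\\alpha_l\pi_{l-1}&-\alpha_l\tilde\pi_{l-1}\end{pmatrix}\qquad(1\le l\le M).
\]

For $l<M$, orthonormality gives $|\pi_l(\eta_j)|\le(w/w_j)^{1/2}$. So the coefficients of $\pi_l$, and hence those of $\pi_M$ and of all $\tilde\pi_l$, are at most $e^{CN}$. The leading coefficient of $\pi_l$ is $(\alpha_1\cdots\alpha_l)^{-1}$. Since $\alpha_l\le C$, it follows that each $\alpha_l$, and their product, are moderate. Thus $\Phi_M$ is tame. As $\det\Phi_M=1$, it maps $(\tilde\pi_M,\pi_M)^T$ to $(0,1)^T$. Multiplying it on both sides by diagonal matrices with moderate entries gives $\Phi$.
\end{proof}

\begin{lem}\label{lem:steer}
Let $\xi_1<\dots<\xi_M$ be separated, and let $v_i,v_i'\in\R^2$ be moderate. Then there is a tame chain of length $6M+2$ with $\Phi(\xi_i)v_i=v_i'$ for all $i$.
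\end{lem}

\begin{proof}
We first map all $v_i$ to $(0,1)^T$, in two steps.

After a rotation, chosen by the pigeonhole principle, we may assume that $v_i=(b_i,c_i)^T$ with $|c_i|\ge|v_i|/(CN)$. Let $\eta_0<\dots<\eta_M$ be the midpoints between consecutive $\xi_i$, together with $\xi_1-1/N$ and $\xi_M+1/N$. Put $Q=\prod(\xi-\eta_j)$ and $P_0=\prod(\xi-\xi_i)$. The zeros interlace, so the residues of $P_0/Q$ are positive, and they are moderate. Let $P_1$ be the polynomial of degree less than $M$ with $P_1(\xi_i)=Q(\xi_i)b_i/c_i$. The residues of $P_1/Q$ are at most $e^{CN}$ in modulus. So for a large enough moderate number $A$, the polynomial $P=AP_0+P_1$ makes the residues of $P/Q$ positive and moderate. Each $v_i$ is a moderate multiple of $(P(\xi_i),Q(\xi_i))^T$. Lemma~\ref{lem:jacobi}, followed by a quarter turn, gives a tame chain of length $M+1$ which maps $v_i$ to $(z_i,0)^T$, with $z_i$ moderate.

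For the second step, take a new polynomial $Q$ with simple zeros at all $\xi_i$ and at some of $\eta_1,\dots,\eta_M$. Selecting the latter from right to left, we can arrange that $Q'(\xi_i)$ has the sign of $z_i$ for every $i$. Add further zeros to the left of $\xi_1$, with spacing $1/N$, until $Q$ has degree $2M$. This does not change the signs. Give $\xi_i$ the weight $z_i/Q'(\xi_i)$, and give the other zeros the weight $1$. Then $(P(\xi_i),Q(\xi_i))=(z_i,0)$, and Lemma~\ref{lem:jacobi} gives a tame chain of length $2M$ which maps these vectors to $(0,1)^T$.

Finally, let $D=\diag(1,-1)$. Since $DE(\xi)^{-1}D=E(\xi)$, the product $D\Psi^{-1}D$ is a tame chain whenever $\Psi$ is. If $\Psi(\xi_i)$ maps $-Dv_i'$ to $(0,1)^T$, then $D\Psi(\xi_i)^{-1}D$ maps $(0,1)^T$ to $v_i'$. Composing the chains proves the lemma.
\end{proof}

\begin{lem}\label{lem:align}
For each $i\le k$ and each channel of degree at most $N$, let a Lagrangian subspace $\Ls$ be given. Then there is a tame word whose matrix maps each of them onto $\{p=0\}$.
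\end{lem}

\begin{proof}
We describe the word at one frequency. All frequencies are treated in parallel, which is possible because the components of $G_k$ can be chosen independently and the lengths of the chains depend only on $N$ and $d$.

A Lagrangian plane in a spheroidal channel is neither the $(U,U^*)$ plane nor the $(V,V^*)$ plane. So it contains a vector whose projections on both planes are nonzero. By compactness, it contains a unit vector whose two projections have norm at least an absolute constant $c_0>0$. Choose such a vector for each degree $1\le n\le N$, and follow its coordinates. Note that $1/N\le\ell\le2$ in these channels.

\emph{Step 1.} Rotate $(U,U^*)$ so that the given line of the radial channel becomes the $U$-axis. Then apply a shear $U\mapsto U+tU^*$, which fixes that axis. For each chosen vector and small $\epsilon>0$, the set of $t\in[0,1]$ with $|U+tU^*|<\epsilon$ has measure at most $C\epsilon$. So we can choose $t$ such that afterwards $|U|\ge1/(CN)$ for all chosen vectors. The remaining steps fix the radial channel, by \eqref{eq:K} and \eqref{eq:action}.

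\emph{Step 2.} Apply Lemma~\ref{lem:steer} at the points $\ell^2$ of the spheroidal channels, to make
\[
V=-U^*/\ell,\qquad V^*=1+|\ell U+\kappa'\ell^2V|
\]
for each chosen vector. Then apply $K_1$. By \eqref{eq:K} we now have $U^*=0$ and $V^*\ge1$, and $(V,V^*)$ is moderate.

\emph{Step 3.} Apply Lemma~\ref{lem:steer} again, to make $V=0$ and $V^*=-\ell U$. This target is moderate by Step~1. Then apply $K_1$. Each chosen vector now lies on the $U$-axis. The image of $\Ls$ is Lagrangian and contains this axis, so it lies in $\{U^*=0\}$. It is thus the sum of the $U$-axis and a line in the $(V,V^*)$ plane.

\emph{Step 4.} Take unit vectors spanning these lines and the current images of the torsional lines. Apply Lemma~\ref{lem:steer} at the points $\ell^2$ of the spheroidal channels and the points $-\ell^2$ of the torsional channels, which together are distinct and separated. We map all these vectors to $(1,0)^T$. Every subspace has now become $\{p=0\}$.

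The word consists of a bounded number of tame words, so it is tame.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
Begin with the unit oscillator. Follow it by the word of Lemma~\ref{lem:align} for the images of the given subspaces under this oscillator. By Lemma~\ref{lem:const} there is a word of at most $2N$ oscillators, with evolution at most $eN$, whose matrix is $(q,p)\mapsto(e^{-1}q,ep)$. Append $BN$ copies of it, where the integer $B$ is to be chosen.

A state $y$ with $p=0$ decays geometrically through these copies. Its energy in all of them is at most $N^C|y|^2$, whatever $B$ is. Hence there is an absolute $\Gamma\ge1$, independent of $B$, such that for $n\le N$ and nonzero $y\in\Ls$, the whole word satisfies
\[
\E(y)<e^{\Gamma N}|y|^2,\qquad|\mathsf Ty|^2<e^{(\Gamma-2B)N}|y|^2 .
\]
Fix an integer $B\ge3\Gamma$. Then (i) holds with strict inequalities. The whole word is tame, so (ii) holds strictly for a suitable absolute $\Gamma'$. The quantity $p\cdot\Theta p+\omega^2|q|^2$ is conserved in the unit oscillator and equals its energy. As $\Theta\ge1/4$, (iii) also holds strictly.

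Now realize every letter by a layer of $\tau$-thickness $\delta$. Let $M$ be the number of letters. By Lemma~\ref{lem:thin}(b),
\[
|\mathsf Ty|^2+\E(y)\le C''(1+n)^{6M}e^{CM\delta n}|y|^2,
\]
where $C''$ is independent of $\delta$ and $n$. Choose $n_*\ge N$ so that $C''(1+n)^{6M}\le e^{n/(2N)}$ for $n>n_*$. If $CM\delta\le1/(2N)$, then (ii) holds for all $n>n_*$. Only finitely many channels have $n\le n_*$. In these, Lemma~\ref{lem:thin}(a) shows that the strict inequalities persist for all sufficiently small $\delta$.
\end{proof}

\section{Regular and acoustic invisibility cloaking}

The cloak can be cut off after finitely many stages. As in \cite{KOVW,HL}, an absorbing lining makes the error uniform in the object. Fix $\omega$, $R$ and $j_*$ as in Section~3, and let $J\ge j_*$. Keep the stages $j\le J$, which have at most $C8^J$ layers. Fill the shell $\mathbf D=\{r_0/2<|x|<\varrho_{J+1}\}$ with the viscoelastic medium $((1-\mathrm i)\mathsf C_b,(1+\mathrm i)\rho_b)$, and place any regular object in $\B_{r_0/2}$.

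\begin{thm}\label{thm:finite}
The Dirichlet-to-Neumann map $\Lambda_J^\omega$ of this medium on $\Sp_R$ is well defined, and
\[
\|\Lambda_J^\omega-\Lambda_b^\omega\|_{H^{1/2}\to H^{-1/2}}\le C_\omega\exp(-2^{J+2}),
\]
where $C_\omega$ is independent of $J$ and of the object.
\end{thm}

\begin{proof}
Fields are now complex, and pairings are bilinear. Put $\epsilon=e^{-2N_J}$ and $\Sp'=\Sp_{\varrho_{J+1}}$. By \eqref{eq:tail} and Lemma~\ref{lem:decay}, the field $v_g$ of Theorem~\ref{thm:decouple} satisfies
\[
\|v_g\|_{H^{1/2}(\Sp')}+\|\tn(v_g)\|_{H^{-1/2}(\Sp')}\le C_\omega\epsilon\|g\|_{H^{1/2}} .
\]
Let $u$ be any $H^1$ solution for the truncated medium with boundary value $h$, and put $F=\tn(u)|_{\Sp_R}-\Lambda_b^\omega h$. Green's identity between $\Sp'$ and $\Sp_R$ gives
\[
\langle F,g\rangle=\langle\tn(u),v_g\rangle_{\Sp'}-\langle\tn(v_g),u\rangle_{\Sp'} .
\]
The trace and traction of $u$ on $\Sp'$ are controlled by $\|u\|_{H^1(\mathbf D)}$, uniformly in $J$. Hence
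\[
\|F\|_{H^{-1/2}}\le C_\omega\epsilon\|u\|_{H^1(\mathbf D)} .
\]
The coefficients are real outside $\mathbf D$, and $\langle\Lambda_b^\omega h,\bar h\rangle$ is real. Taking the imaginary part of $\Q(u,\bar u)=\langle\tn(u),\bar h\rangle$ and using Korn's inequality in $\mathbf D$, we get
\[
\|u\|^2_{H^1(\mathbf D)}\le C_\omega|\operatorname{Im}\langle F,\bar h\rangle|\le C_\omega\|F\|_{H^{-1/2}}\|h\|_{H^{1/2}} .
\]
Together these give $\|F\|_{H^{-1/2}}\le C_\omega\epsilon^2\|h\|_{H^{1/2}}$, which is the asserted bound.

In particular, solutions with $h=0$ have zero traction on $\Sp_R$. So the traction is determined by $h$. The Dirichlet problem is Fredholm and its bilinear form is symmetric. It is therefore solvable whenever $h$ annihilates the tractions of the solutions with zero boundary value, that is, for every $h$.
\end{proof}

We turn to the Helmholtz equation $-\dv(A\nabla u)-\omega^2Bu=f$, the model problem of \cite{LZ}. Its energy is $\int A|\nabla u|^2+\omega^2B|u|^2$. Define layered media, finite energy solutions and cloaking devices as in Section~2, with $A$ and $B$ in place of $\mathsf C$ and $\rho$.

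\begin{thm}
Theorems~\ref{thm:main}, \ref{thm:decouple} and~\ref{thm:finite} hold for the Helmholtz equation in dimensions two and three. The coefficients $A$ and $B$ are positive scalar constants in the background and in each layer.
\end{thm}

\begin{proof}
There is one channel for each degree $n\ge0$, consisting of the fields $W(r)Y$. Formulas \eqref{eq:ode} and \eqref{eq:energy} hold with $s=A$, $\rho=B$, $\Theta=1$, $\mathsf B=0$ and $\mathsf S=L^2$. Lemma~\ref{lem:const} holds with $G_k=SL_2(\R)^k$, because the $\omega_i^2$ are distinct. A single membrane with $\gamma=N^{-2}$ acts as $E(-\ell^2)$, and takes the place of $Z$. Lemma~\ref{lem:align} reduces to its Step~4. The other arguments are unchanged, except that Korn's inequality is not needed.
\end{proof}

\section{Discussion}

The failure of form invariance rules out a method of building elastic cloaks from classical materials, but it does not rule out the cloaks. At prescribed frequencies, exact cloaking needs neither anisotropy, nor nonsymmetric stress, nor negative parameters. The hidden boundary condition also has a simple meaning here. The layers have infinite total mass, so the object behaves as if it were clamped.

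The result has limitations. The contrast of the layers is unbounded at the interface, and we have no useful bound on it for the truncated cloaks. The set $\Sigma$ may be dense, but we prove nothing at other frequencies, and in particular no bandwidth; for limits on passive broadband cloaking see \cite{CMW}. The static case $\omega=0$ is not covered, since Lemma~\ref{lem:const} depends on inertia. Finally, although the cloak is thin, the sources must lie outside $\B_{R_*r_0}$. We have not optimized $R_*$, and we do not know whether it can be taken arbitrarily close to one.

\end{document}
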